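\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\Gamma}
\newcommand{\W}{\mathsf{w}}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf Calculations of the Complete $\cO(p^6)$ Low-Energy Constants\\ of Even Intrinsic Parity in the ENJL Model}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain in closed form all $\cO(p^6)$ low-energy constants of even intrinsic parity of the extended Nambu--Jona-Lasinio model, at leading order in $1/N_C$, for any cut-off and any $\pi$--$A_1$ mixing. The quark loop and the exchange of scalar, vector and axial-vector resonances are all included.
\end{abstract}

Chiral perturbation theory ($\chi$PT)~\cite{chpt} describes the interactions of the light pseudoscalar mesons by an expansion in momenta and quark masses. Symmetry fixes the operators of this expansion but not their coefficients, the low-energy constants (LECs). For three flavours there are 90 LECs of even intrinsic parity at $\cO(p^6)$~\cite{BCE}, far more than experiment determines. Resonance chiral theory~\cite{rcht,rcht6} expresses them through resonance couplings, most of which are also unknown. It is therefore useful to have a dynamical model in which every one of them can be calculated.

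The extended Nambu--Jona-Lasinio (ENJL) model is a standard candidate. Its $\cO(p^4)$ LECs were derived by Bijnens, Bruno and de Rafael~\cite{BBR}, and its $\cO(p^3)$ spin-1 couplings by Prades~\cite{Prades}. Su and Xiao~\cite{SX} calculated the scalar resonance couplings that enter at $\cO(p^6)$, and left open the spin-1 sector and the LECs themselves. The work closest to ours is that of Bel'kov and collaborators~\cite{Belkov}. They obtained the $\cO(p^6)$ quark loop of an NJL model in another operator basis, and eliminated the resonances for the coefficients needed in particular processes. Jiang and collaborators~\cite{Jiang} evaluated the $\cO(p^6)$ LECs numerically from a quark determinant with a running mass, without resonance exchange. We know of no complete analytic result that contains both the loop and the exchanges.

The scalar couplings alone do not fix any $\cO(p^6)$ LEC. A redefinition $S\to S+X$ of the scalar field, with $X=\cO(p^4)$, moves the operator $\la SX\ra$ into the Goldstone lagrangian of $\cO(p^6)$, so only the sum of the two has a meaning. Spin-1 exchange contributes at the same order in $1/N_C$, and so does the field redefinition that brings the $\cO(p^4)$ lagrangian to its standard form.

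In this letter all these contributions are calculated and added. The result is the complete set of 51 single-trace LECs and three contact terms, as explicit functions of the three parameters of the model. The coefficients of all other $\cO(p^6)$ operators of even intrinsic parity vanish in the model at this order in $1/N_C$.

We write the lagrangian as $\sum_iK_iY_i$, with the monomials $Y_i$ of Ref.~\cite{BCE} for a general number of flavours. It is convenient to use Euclidean indices and anti-hermitian fields. In terms of the usual $u_\mu$, $f_{\pm\mu\nu}$, $\chi_\pm$, and the derivative $\nabla_\mu$ with chiral connection $\omega_\mu$, let
\begin{align}
&w_\mu=-\tfrac i2u_\mu,\quad q=w_\mu w_\mu,\quad c_{\mu\nu}=[w_\mu,w_\nu],\quad s_{\mu\nu}=\nabla_\mu w_\nu+\nabla_\nu w_\mu,\quad d=\nabla_\mu w_\mu,\nonumber\\
&F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]+c_{\mu\nu}=-\tfrac i2f_{+\mu\nu},\qquad G_{\mu\nu}=\nabla_\mu w_\nu-\nabla_\nu w_\mu=\tfrac i2f_{-\mu\nu},\nonumber\\
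&\chi=\chi_+,\qquad \chi_{\pm\mu}=\nabla_\mu\chi_\pm+\{\chi_\mp,w_\mu\}.\label{not}
\end{align}
The lowest-order equation of motion is $d=-\chi_-/4$. The operators $y_i$ are listed in Tables~\ref{t1} and~\ref{t2}, together with the label $j$ of the three-flavour constant $C_j$ of the same monomial. On continuing to Minkowski space, $-y_i$ becomes $\nu_iY_i$. We abbreviate
\[
\W(n_1,n_2,n_3,n_4,n_5)=n_1y_{49}+n_2y_{52}+n_3y_{54}+n_4y_{58}+n_5y_{60}.
\]
We also need four vectors and six axial vectors of $\cO(p^3)$:
\begin{align}
&k_\nu=\nabla_\mu F_{\mu\nu},\quad r_\nu=\nabla_\mu c_{\mu\nu},\quad b_\nu=[w_\mu,G_{\mu\nu}],\quad p_\nu=[d,w_\nu];\nonumber\\
&j_\nu=\nabla_\mu G_{\mu\nu},\quad e_\nu=[w_\mu,F_{\mu\nu}],\quad o_\nu=[w_\mu,c_{\mu\nu}],\nonumber\\
&z_\nu=\nabla_\nu d,\quad m_\nu=\{q,w_\nu\},\quad n_\nu=\{\chi,w_\nu\}.\label{vec}
\end{align}
For two such objects, $(XY)$ stands for the flavour trace $\la X_\nu Y_\nu\ra$.

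\begin{table}[p]
\centering\small\renewcommand{\arraystretch}{1.12}
$\begin{array}{|r|r|l|r||c|r|r|r|}\hline
i&j&\text{operator}&1/\nu_i&N_i&\alpha_i&\beta_i&\alpha_i'\\\hline
1&1&q\,s_{\mu\nu}s_{\mu\nu}&16&4&-10&6&8\\
3&3&s_{\mu\nu}w_\rho s_{\mu\nu}w_\rho&16&4&2&-1&-3/2\\
5&4&2s_{\mu\nu}w_\nu s_{\mu\rho}w_\rho&16&4&-6&4&13/2\\
28&22&d\{s_{\mu\nu},w_\mu w_\nu\}&32&4&6&0&4\\
31&25&d\,w_\mu s_{\mu\nu}w_\nu&32&4&36&-24&-34\\
33&26&q\,d^2&-64&4&50&-36&-48\\
37&29&w_\mu d\,w_\mu d&-64&4&-6&12&22\\
49&40&q^3&-64&6&-48&48&48\\
52&42&q\,w_\mu q\,w_\mu&-64&6&-32&32&20\\
54&44&q\,w_\mu w_\nu w_\mu w_\nu&-64&6&80&-80&-112\\
58&46&w_\mu w_\nu w_\rho w_\mu w_\nu w_\rho&-64&6&16&-8&-28\\
60&47&w_\mu w_\nu w_\rho w_\mu w_\rho w_\nu&-64&6&-32&24&72\\
64&48&F_{\mu\nu}\{q,w_\mu w_\nu\}&-32&4&0&-8&-14\\
66&50&F_{\mu\nu}w_\rho w_\mu w_\nu w_\rho&-32&4&-32&-8&-40\\
67&51&F_{\mu\nu}w_\mu q\,w_\nu&-32&4&-32&16&12\\
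68&52&F_{\mu\nu}\{w_\rho,w_\mu w_\rho w_\nu\}&-32&4&16&8&34\\
71&53&qF_{\mu\nu}F_{\mu\nu}&16&2&-2&0&0\\
73&55&F_{\mu\nu}w_\rho F_{\mu\nu}w_\rho&16&2&12&0&0\\
75&56&F_{\mu\nu}F_{\mu\rho}w_\nu w_\rho&16&2&-10&0&0\\
76&57&F_{\mu\nu}F_{\mu\rho}w_\rho w_\nu&16&2&18&0&0\\
78&59&2F_{\mu\nu}w_\nu F_{\mu\rho}w_\rho&16&2&-14&0&0\\
86&66&G_{\mu\nu}(s_{\nu\rho}w_\rho w_\mu+w_\mu w_\rho s_{\nu\rho})&-16&4&-2&0&-4\\
89&69&G_{\mu\nu}(w_\mu s_{\nu\rho}w_\rho+w_\rho s_{\nu\rho}w_\mu)&-16&4&-10&4&4\\
90&70&qG_{\mu\nu}G_{\mu\nu}&16&4&25&-12&-12\\
92&72&G_{\mu\nu}w_\rho G_{\mu\nu}w_\rho&16&4&-9&5&11/2\\
94&73&G_{\mu\nu}G_{\mu\rho}w_\nu w_\rho&16&4&-22&12&16\\
95&74&G_{\mu\nu}G_{\mu\rho}w_\rho w_\nu&16&4&26&-12&-16\\
97&76&2G_{\mu\nu}w_\nu G_{\mu\rho}w_\rho&16&4&14&-8&-13/2\\
100&78&F_{\mu\nu}[G_{\nu\rho},s_{\mu\rho}]&-8&2&-5&0&0\\
101&79&F_{\mu\nu}[G_{\nu\rho},G_{\mu\rho}]&8&2&-1&0&0\\
104&82&F_{\mu\nu}[G_{\mu\nu},d]&16&2&-3&0&0\\
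105&83&G_{\mu\nu}[d,w_\mu w_\nu]&-32&4&22&-12&-16\\
109&87&\nabla_\rho G_{\mu\nu}\nabla_\rho G_{\mu\nu}&-4&2&-1/2&0&0\\
110&88&\nabla_\rho F_{\mu\nu}[s_{\mu\rho},w_\nu]&8&2&-4&0&0\\
111&89&\nabla_\mu F_{\mu\nu}[G_{\nu\rho},w_\rho]&-8&2&-6&0&0\\
112&90&\nabla_\mu F_{\mu\nu}[s_{\nu\rho},w_\rho]&8&2&-2&0&0\\\hline
\end{array}$
\caption{Operators $y_i$ (flavour trace understood) and the quark-loop numbers of Eq.~(\ref{ell}).}\label{t1}
\end{table}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.2}
$\begin{array}{|r|r|l|r||r|r|l|r|}\hline
i&j&\text{operator}&1/\nu_i&i&j&\text{operator}&1/\nu_i\\\hline
7&5&q^2\chi&-16&47&38&\chi_{+\mu}\chi_{+\mu}&1\\
11&8&q\,w_\mu\chi w_\mu&-16&81&61&\chi F_{\mu\nu}F_{\mu\nu}&4\\
13&10&\chi w_\mu w_\nu w_\mu w_\nu&-16&83&63&F_{\mu\nu}\{\chi,w_\mu w_\nu\}&-8\\
17&12&\chi s_{\mu\nu}s_{\mu\nu}&4&85&65&F_{\mu\nu}w_\mu\chi w_\nu&-8\\
19&14&q\chi^2&-4&102&80&\chi G_{\mu\nu}G_{\mu\nu}&4\\
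23&17&\chi w_\mu\chi w_\mu&-4&107&85&G_{\mu\nu}\{\chi_{+\mu},w_\nu\}&-4\\
25&19&\chi^3&-1&113&91&\frac14(\chi_{+\mu}\chi_{+\mu}-\chi_{-\mu}\chi_{-\mu})&1\\
39&31&d^2\chi&-16&114&92&F_{\mu\nu}(F_{\nu\rho}F_{\rho\mu}+3G_{\nu\rho}G_{\rho\mu})&2\\
43&34&d\{\chi_{+\mu},w_\mu\}&8&115&93&(\nabla_\rho F_{\mu\nu}+[w_\rho,G_{\mu\nu}])^2+(F\leftrightarrow G)&-2\\\hline
\end{array}$
\caption{Operators $y_i$ with $\alpha_i=\beta_i=\alpha'_i=0$. The last three are the contact terms.}\label{t2}
\end{table}

The model adds to the free quark lagrangian, with its external sources, the interaction
\begin{equation}
\frac{8\pi^2}{N_C\Lambda_\chi^2}\sum_{a,b}\Big\{G_S(\bar\psi^a_R\psi^b_L)(\bar\psi^b_L\psi^a_R)-G_V\big[(\bar\psi^a_L\gamma^\mu\psi^b_L)(\bar\psi^b_L\gamma_\mu\psi^a_L)+(L\to R)\big]\Big\}.\label{enjl}
\end{equation}
As in Refs.~\cite{BBR,SX}, the real part of the quark determinant is cut off in proper time at $1/\Lambda_\chi^2$. The anomaly is required to depend on the external fields only~\cite{anom}. Since (\ref{enjl}) is invariant under $U(N_F)_L\times U(N_F)_R$, the Goldstone matrix belongs to $U(N_F)$. With $M_Q$ the constituent mass and $x=M_Q^2/\Lambda_\chi^2$, put
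\begin{gather}
\G_n=\int_x^\infty dt\,t^{n-1}e^{-t},\qquad g\equiv g_A=\frac1{1+4G_Vx\G_0},\qquad\kappa=\frac{N_C}{16\pi^2},\nonumber\\
\eta=1-g^2,\qquad\Delta=\G_0-\G_1,\qquad Z=\half\G_0-\tfrac13\G_1.\label{par}
\end{gather}
Our result is
\begin{equation}
\boxed{\;K_i=\frac{2\kappa}{M_Q^2}\,\nu_i\,(\ell_i+\tau_i)\;}\label{main}
\end{equation}
with
\begin{align}
\ell_i={}&\tfrac1{30}\big[g^{N_i}(\alpha_i\G_2+\beta_i\G_3)+g^2\eta\,\alpha_i'\G_2\big]+\ell'_i,\label{ell}\\
\sum_i\ell_i'y_i={}&\tfrac1{90}\G_1\big[y_{114}+\tfrac32\eta y_{101}-3\eta(y_{75}-y_{76})-3g^2\eta(y_{94}-y_{95})\nonumber\\
&\qquad-3\eta^2(y_{66}+y_{67}-y_{68})-\eta^3\W(1,0,-3,-1,3)\big]\nonumber\\
&+\tfrac1{15}g^2\eta\,\G_2\big[\eta\,\W(-9,-12,49,17,-45)+16g^2\W(-1,0,2,1,-2)\big]\nonumber\\
&+\tfrac4{15}g^4\eta\,\G_3\W(2,-2,2,1,-3)-\tfrac4{45}g^6\G_4\W(2,3,-6,-1,3),\label{ellp}
\end{align}
and
\begin{align*}
\tau_1&=\half(T_{rr}+\mu_1)+2T_{jo},\qquad\tau_3=-\half T_{jo},\qquad\tau_5=\half(T_{rr}+3T_{jo}),\\
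\tau_7&=2T_{on}+2T_{mn}+\sigma_2(t_1+2t_5\sigma_1+12Z\sigma_1^2),\\
\tau_{11}&=2T_{on}+2T_{mn}+\sigma_2(t_2+2t_6\sigma_1),\qquad\tau_{13}=\sigma_2t_3-4T_{on},\qquad\tau_{17}=\half\mu_2,\\
\tau_{19}&=2T_{nn}-\tfrac18T_{zz}+\sigma_2^2(t_5+12Z\sigma_1),\qquad\tau_{23}=2T_{nn}-\tfrac18T_{zz}+\sigma_2^2t_6,\\
\tau_{25}&=4Z\sigma_2^3,\qquad\tau_{28}=\half(T_{rr}+T_{rp}+T_{oz}-T_{mz}),\\
\tau_{31}&=-3T_{rr}-T_{rp}-6T_{jo}-T_{oz}-T_{mz},\\
\tau_{33}&=-2(2T_{rr}+T_{rp}+T_{pp}+4T_{jo}+T_{oz}+T_{mz}+2T_{zz}+4T_{nz})+32Z\sigma_2^2,\\
\tau_{37}&=2(T_{rr}+T_{rp}+T_{pp}+T_{jo}+T_{oz}-2T_{zz}-4T_{nz})+32Z\sigma_2^2,\\
\tau_{39}&=-T_{zz}-2T_{nz}-g^3\G_1^2/(36\G_0),\\
\tau_{43}&=8Z\sigma_2^2-\half T_{zz}-T_{nz},\qquad\tau_{47}=Z\sigma_2^2+\tfrac1{16}T_{zz},\\
\tau_{49}&=2(T_{rr}+4T_{jo}+T_{oo}+T_{om}+T_{mm})+\sigma_1(t_1+t_5\sigma_1+4Z\sigma_1^2),\\
\tau_{52}&=2(T_{rr}+2T_{jo}+T_{oo}+T_{om}+T_{mm})+\sigma_1(t_2+t_6\sigma_1)-\vartheta^2\xi_V,\\
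\tau_{54}&=-4(T_{rr}+4T_{jo}+2T_{oo}+T_{om})+\sigma_1t_3+2\vartheta^2\xi_V,\\
\tau_{58}&=\vartheta^2\xi_V-4T_{jo},\qquad\tau_{60}=8T_{jo}+4T_{oo}-2\vartheta^2\xi_V,\\
\tau_{64}&=T_{rr}+2T_{jo}-T_{eo}-T_{em}+\sigma_1t_4-2\vartheta\xi_V,\qquad\tau_{66}=4(T_0+T_{jo}-\vartheta\xi_V),\\
\tau_{67}&=2(2T_0+T_{rr}+4T_{jo}-T_{eo}-T_{em}-\sigma_1f),\\
\tau_{68}&=2(T_{eo}-2T_0-T_{jo}+\vartheta\xi_V),\\
\tau_{71}&=-3T_{kk}+T_0+T_{jj}+T_{je}+\tfrac13\sigma_1\G_1+\xi_V,\\
\tau_{73}&=3T_{kk}-T_0-T_{jj}-T_{je}+\xi_V,\qquad\tau_{75}=2(3T_{kk}+T_0-T_{jj}-T_{je}-\xi_V),\\
\tau_{76}&=2(T_{kk}-2T_0-T_{ee}),\qquad\tau_{78}=-4T_{kk}+T_0+T_{jj}+T_{je}+T_{ee}-\xi_V,\\
\tau_{81}&=\tfrac13\sigma_2\G_1,\qquad\tau_{83}=\sigma_2t_4-T_{en},\qquad\tau_{85}=-2(\sigma_2f+T_{en}),\\
\tau_{86}&=\half(T_{jm}-T_{rr}-T_{rb}-T_{jo}),\qquad\tau_{89}=\half(T_{jm}+T_{rr}+T_{rb}+T_{jo}),\\
\tau_{90}&=2T_{kk}+T_0-T_{je}-\half T_{rr}-T_{jm}-3T_{jo}+\half\mu_1+\xi_A,\\
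\tau_{92}&=-2T_{kk}-T_0+T_{je}+\tfrac32T_{jo}+\xi_A,\\
\tau_{94}&=2(T_{je}+2T_{jo}-T_{kk}-T_0-T_{jj}-\xi_A),\\
\tau_{95}&=2T_{jj}-T_{rr}-T_{rb}-2T_{bb}-T_{jm}-3T_{jo},\\
\tau_{97}&=T_{kk}+T_0-T_{je}+\half T_{rb}+T_{bb}-\half T_{jm}-2T_{jo}-\xi_A,\\
\tau_{100}&=-2T_{kk}+\half T_0+T_{je},\qquad\tau_{101}=T_{kk}+\half T_0-T_{jj},\\
\tau_{102}&=\half\mu_2-T_{jn},\qquad\tau_{104}=-T_{kk}+\half(T_0+T_{je}+T_{jz}-T_{ez}),\\
\tau_{105}&=-\half(3T_{rr}+T_{rp}+3T_{oz}+T_{mz})-T_{rb}-T_{bp}-T_{jz}-2T_{jo}-4T_{jn},\\
\tau_{107}&=-T_{jn},\qquad\tau_{109}=\half(T_{jj}-T_{kk}),\qquad\tau_{110}=T_0,\\
\tau_{111}&=-4T_{kk}+T_{kb}+\half T_{kr}+T_{je},\qquad\tau_{112}=T_0-\half T_{kr},\\
\tau_{113}&=-\tfrac14T_{zz},\qquad\tau_{114}=2T_{kk},\qquad\tau_{115}=\half T_{kk}.
\end{align*}
Here $T_0=\half(T_{kr}+T_{kp}+T_{ez})$, and $T_{XY}$ is the coefficient of the monomial $XY$ in the following quadratic form, in which the ten letters (\ref{vec}) are treated as commuting symbols:
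\begin{align}
{\cal T}={}&\frac{\G_1}{15}\big[(k-\eta r+g^2b)^2+g^2(j+e-\eta o)^2\big]-\frac{g^2\G_2}{30}z^2\nonumber\\
&+\frac1{18\G_0}\Big[\frac{V^2}{g}-(V-g^2\G_1p)^2+g^2(A-\G_1z)^2-g^3A^2\Big]\nonumber\\
&+f(j+z)(\sigma_1m+\sigma_2n)+(j+z-e+o)(\mu_1m+\mu_2n),\label{T}\\
V={}&\G_0k+g^2\Delta\,b-(\eta\G_0+2g^2\G_1)r,\nonumber\\
A={}&\Delta\,j+(\G_0-2\G_1)(e-\eta o)+2g^2(\G_2-\G_1)o+6fm-6\Delta(\sigma_1m+\sigma_2n).\nonumber
\end{align}
The remaining constants are
\begin{align}
&\sigma_1=g^2\Delta/\G_0,\qquad\sigma_2=g/8,\qquad f=\tfrac13g^2(\G_2-2\G_1),\nonumber\\
&\mu_1=\sigma_1(f-Z\sigma_1),\qquad\mu_2=\sigma_2(f-2Z\sigma_1),\nonumber\\
&t_1=\tfrac13g^4(14\G_2-4\G_1-4\G_3)-2\eta f,\nonumber\\
&t_2=\tfrac13g^4(10\G_2-4\G_1-4\G_3)+2\eta t_4+\tfrac23\eta^2\G_1,\nonumber\\
&t_3=\tfrac13g^4(4\G_3-8\G_2)+2\eta(f-t_4)-\tfrac23\eta^2\G_1,\qquad t_4=g^2(\tfrac23\G_1-\G_2)-\tfrac23\eta\G_1,\nonumber\\
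&t_5=\tfrac13g^2(20\G_1-3\G_0-8\G_2),\qquad t_6=\tfrac13g^2(10\G_1-3\G_0-4\G_2),\nonumber\\
&\xi_V=\frac{(1-g)(1+g)^2}{8g\G_0},\qquad\xi_A=\frac g9\,\xi_V,\qquad\vartheta=\frac{5-g^2}3.\label{const}
\end{align}
For example, in units of $\kappa/M_Q^2$,
\begin{align}
C_{12}&=\frac{g^3}{96}\Big(\G_2-2\G_1-\frac{6Z\Delta}{\G_0}\Big),\qquad C_{19}=-\frac{g^3Z}{64},\qquad C_{61}=\frac{g\G_1}{48},\nonumber\\
C_{87}&=\frac{2\eta\G_1+g^2\G_2}{120}+\frac{1-g}{72}\Big(\frac{\G_0}g-\frac{g^2\Delta^2}{\G_0}\Big),\qquad C_{90}=\frac{g^2(5\G_1^2-3\G_0\G_2)}{180\,\G_0},\nonumber\\
C_{88}&=C_{90}-\frac{\eta\G_1+g^2\G_2}{60}-\frac{(1-g)(\eta\G_0+2g^2\G_1)}{72g}.
\end{align}
With $L_8=\kappa g^2Z/8$ one also finds, for every cut-off and every $G_V$, the relations $C_{91}=-C_{90}$, $4C_{38}-C_{90}=L_8/M_Q^2$ and $C_{19}=-gL_8/(8M_Q^2)$.

\medskip
We now derive Eq.~(\ref{main}), setting $M_Q=1$. After the usual introduction of auxiliary fields~\cite{BBR}, we shift them so that they absorb the external sources~\cite{ER}. This is an exact change of variables, and it leaves the sources only in the Gaussian terms. Write the total mass matrix as $uHu$, with $H=1+\sigma$ hermitian. The Dirac operator of the rotated quarks is
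\[
D=\gamma_\mu(\partial_\mu+\omega_\mu+v_\mu+\gamma_5a_\mu)+H .
\]
At leading order in $1/N_C$ the action is the stationary value, with respect to $\sigma$, $v$ and $a$, of $2\kappa\int d^4x\,\cL$ plus the imaginary part of the determinant, where
\begin{equation}
\cL=\sum_n\G_{n-2}\la\cB_n\ra+\G_{-1}\la H^2\ra-\frac{g\G_0}2\la H\chi\ra-\frac{2g\G_0}{1-g}\la v^2+(a-w)^2\ra .\label{L}
\end{equation}
We have used the gap equation $G_Sx\G_{-1}=1$ and the condensate parameter $B=\G_{-1}/(g\G_0)$, and dropped a contact term of $\cO(p^4)$. The case $g=1$ is understood as a limit. The $\cB_n$ are the heat-kernel coefficients of $D^\dagger D-1$, and $\la\dots\ra$ includes one quarter of the Dirac trace.

While evaluating the $\cB_n$, we build all objects in (\ref{not}), (\ref{vec}) and the tables from $\omega+v$ and $a$ instead of $\omega$ and $w$. Then $D^\dagger D=-D_\mu D_\mu+1+E$, with $D_\mu=\nabla_\mu+\gamma_5a_\mu$, $\Omega_{\mu\nu}=[D_\mu,D_\nu]=F_{\mu\nu}+\gamma_5G_{\mu\nu}$, and
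\begin{gather*}
E=\Psi+\Phi+2\sigma+\gamma_\mu(\gamma_5\{a_\mu,\sigma\}-\nabla_\mu\sigma)+\sigma^2,\\
\Psi=2\gamma_\mu\gamma_5a_\mu,\qquad\Phi=-\half\gamma_{\mu\nu}\Omega_{\mu\nu},\qquad\gamma_{\mu\nu}=\half[\gamma_\mu,\gamma_\nu].
\end{gather*}
The counting is $a=\cO(p)$ and $\sigma,\Omega=\cO(p^2)$. Up to total derivatives, the terms that contribute through $\cO(p^6)$ are~\cite{heat}
\begin{align}
\cB_1&=-E,\qquad\cB_2=\half E^2+\tfrac1{12}\Omega^2,\nonumber\\
\cB_3&=-\tfrac16E^3-\tfrac1{12}E_\mu E_\mu-\tfrac1{12}E\Omega^2-\tfrac1{60}J^2+\tfrac1{90}\Omega_{\mu\nu}\Omega_{\nu\rho}\Omega_{\rho\mu},\nonumber\\
\cB_4&=\tfrac1{24}E^4+\tfrac1{12}EE_\mu E_\mu+\tfrac1{120}(E_{\mu\mu})^2+\tfrac1{40}E^2\Omega^2+\tfrac1{60}(E\Omega_{\mu\nu})^2+\tfrac1{60}E_\mu E_\nu\Omega_{\mu\nu},\nonumber\\
\cB_5&=-\tfrac1{120}E^5-\tfrac1{40}E^2E_\mu E_\mu-\tfrac1{60}EE_\mu EE_\mu,\qquad\cB_6=\tfrac1{720}E^6,\label{hk}
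\end{align}
where $E_\mu=[D_\mu,E]$, $\Omega^2=\Omega_{\mu\nu}\Omega_{\mu\nu}$ and $J_\nu=[D_\mu,\Omega_{\mu\nu}]=k_\nu+b_\nu+\gamma_5(j_\nu+e_\nu)$. Terms odd in $\gamma_5$ are dropped, since $D^\dagger D$ and $DD^\dagger$ have the same nonzero spectrum. All the traces follow from
\begin{gather*}
\Psi^2=-4q-2\gamma_{\mu\nu}c_{\mu\nu},\quad\Psi_\rho=2\gamma_\mu(\gamma_5\nabla_\rho a_\mu-\{a_\rho,a_\mu\}),\quad\Psi_{\rho\rho}=2\gamma_\nu(\gamma_5P_\nu+P'_\nu),\\
P=j+z-e+2m,\qquad P'_\nu=-\{d,a_\nu\}-2\{a_\mu,\nabla_\mu a_\nu\}.
\end{gather*}

The term $\cB_1$ cancels $\G_{-1}\la H^2\ra$ up to a constant. At $\cO(p^2)$ the loop gives $-2\G_0\la a^2\ra$. With $a=gw+\epsilon$, the terms of lowest order are therefore
\begin{equation}
-2g\G_0\la w^2+\tfrac14\chi\ra-\frac{2\G_0}{1-g}\la gv^2+\epsilon^2\ra .\label{L2}
\end{equation}
At $\cO(p^4)$ one has
\begin{align}
\cL_4=\big\la&2\G_0\sigma^2-4\Delta\sigma q-\half g\G_0\sigma\chi-\tfrac16\G_0F^2-\tfrac16\Delta G^2\nonumber\\
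&+\tfrac13\G_1(2F_{\mu\nu}c_{\mu\nu}+d^2-4q^2)+\tfrac13\G_2(2q^2-c^2)\big\ra .\label{L4}
\end{align}
It follows that $v$ and $\epsilon$ are $\cO(p^3)$. In the terms of $\cO(p^6)$ we may thus make the substitution
\begin{equation}
v=0,\qquad a=gw,\qquad F\to F-\eta c,\label{sub}
\end{equation}
after which all symbols have their original meaning and
\begin{equation}
\sigma=\sigma_1q+\sigma_2\chi .\label{sig}
\end{equation}
The $\cO(p^4)$ correction to (\ref{sig}) does not contribute at $\cO(p^6)$, by stationarity. There are then five contributions: the loop with $\sigma$, the loop without $\sigma$, spin-1 exchange with normal vertices, the elimination of $d^2$ from (\ref{L4}), and spin-1 exchange with anomalous vertices.

\medskip
All five are reduced to the basis with one set of identities, which we give first. Equalities are understood under the integral. Four monomials outside the basis occur:
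\begin{gather*}
X_1=\la s_{\mu\nu}s_{\mu\rho}w_\nu w_\rho\ra,\qquad X_2=\la s_{\mu\nu}s_{\mu\rho}w_\rho w_\nu\ra,\\
X_3=\la G_{\mu\nu}(s_{\nu\rho}w_\mu w_\rho+w_\rho w_\mu s_{\nu\rho})\ra,\qquad X_4=\la F_{\mu\nu}s_{\mu\rho}s_{\nu\rho}\ra .
\end{gather*}
Let $\bar y_i$ be the result of replacing $F$ by $c$ in $y_i$. When $y_i$ is quadratic in $F$, we replace one factor and average over the two choices. Direct expansion gives
\begin{align}
&\bar y_{64}=2(y_{54}-y_{52}),\quad\bar y_{66}=y_{58}-y_{60},\quad\bar y_{67}=y_{54}-y_{49},\quad\bar y_{68}=2(y_{60}-y_{54}),\nonumber\\
&\bar y_{71}=y_{64},\quad\bar y_{73}=2y_{66},\quad\bar y_{75}=\half y_{68}-y_{66},\quad\bar y_{76}=y_{67}-\half y_{68},\quad\bar y_{78}=y_{68}-y_{64},\nonumber\\
&\bar y_{100}=y_{86}-X_3,\quad\bar y_{101}=2(y_{95}-y_{94}),\quad\bar y_{104}=2y_{105},\quad\bar y_{111}=(rb),\quad\bar y_{112}=-(rh),\nonumber\\
&\bar y_{110}=y_3-y_1+\half(y_{89}-y_5)+X_1-\half X_3,\label{bar}
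\end{align}
where $h_\nu=[w_\mu,s_{\mu\nu}]$, so that $r=p+\half(h+b)$. Put $\hat y_i=y_i-\bar y_i$. For any matrices $M$ and $N$,
\[
\la\nabla_\mu M\nabla_\nu N-\nabla_\nu M\nabla_\mu N\ra=\la(F-c)_{\mu\nu}[M,N]\ra .
\]
Take in turn $(M,N)=(w_\mu w_\nu w_\rho,w_\rho)$, $(qw_\nu,w_\mu)$ and $(w_\rho w_\nu w_\rho,w_\mu)$, and keep the parts even under charge conjugation. This gives three relations, which determine $X_3$, $X_2$ and $X_1$:
\begin{align}
X_3={}&2X_2-X_1-\half y_5-y_{28}+2y_{31}+y_{86}-y_{94}+\half y_{97}-y_{105}+2\hat y_{64}-4\hat y_{66},\nonumber\\
X_2={}&-y_1-\half y_5+y_{28}+2y_{31}+4y_{33}+y_{90}+y_{95}+\half y_{97}+y_{105}-2\hat y_{64}-4\hat y_{67},\nonumber\\
X_1={}&-\half y_3+y_{28}+2y_{37}+\half y_{92}+y_{94}-y_{105}-2\hat y_{68}.\label{X}
\end{align}
Integrating by parts in $y_{111}+y_{112}=2\la k_\nu[\nabla_\nu w_\rho,w_\rho]\ra$ gives
\begin{equation}
X_4=y_{100}+\half y_{101}+y_{111}+y_{112}+2\hat y_{71}-2\hat y_{73}.
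\end{equation}
The following products need at most one partial integration:
\begin{align}
&(kb)=y_{111},\quad(kh)=-y_{112},\quad(bb)=y_{97}-2y_{95},\quad(bh)=y_{89}-y_{86},\quad(hh)=y_5-2X_2,\nonumber\\
&(pp)=2y_{37}-2y_{33},\quad(ph)=y_{28}-2y_{31},\quad(bp)=-y_{105},\nonumber\\
&(jz)=\half y_{104}-y_{105},\quad(ez)=(kp)-\half y_{104},\quad(ee)=y_{78}-2y_{76},\nonumber\\
&(em)=-y_{64}-2y_{67},\quad(eo)=(em)+2y_{68},\quad(en)=-y_{83}-2y_{85},\nonumber\\
&(jm)=\half(y_{86}+y_{89}-y_{97})-y_{90}-y_{95},\quad(jo)=(jm)-X_3+y_{92}+2y_{94},\nonumber\\
&(mz)=-\half(y_{28}+y_{105})-y_{31}-2y_{33},\quad(oz)=(mz)+y_{28}+2y_{37}-y_{105},\nonumber\\
&(mm)=2y_{49}+2y_{52},\quad(om)=(mm)-4y_{54},\quad(oo)=(mm)-8y_{54}+4y_{60},\nonumber\\
&(mn)=2y_7+2y_{11},\quad(on)=(mn)-4y_{13},\quad(nn)=2y_{19}+2y_{23}.\label{gram}
\end{align}
The Bianchi identities say that the cyclic sums of $\nabla_\rho G_{\mu\nu}$ and $\nabla_\rho F_{\mu\nu}$ equal those of $[F_{\mu\nu},w_\rho]$ and $[G_{\mu\nu},w_\rho]$. The traces of the squares of these two sums are $6\Pi_F$ and $6\Pi_G$, with
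\[
\Pi_F=y_{73}-y_{71}+2y_{75}-y_{78},\qquad\Pi_G=y_{92}-y_{90}+2y_{94}-y_{97}.
\]
The first Bianchi identity gives
\begin{align}
&(jj)=\half y_{109}-y_{101}-2y_{94}+2y_{95}-\Pi_F,\nonumber\\
&\la\nabla_\rho F_{\mu\nu}[G_{\mu\nu},w_\rho]\ra=2\Pi_F-y_{100}-y_{101}-y_{104}-2y_{111}.
\end{align}
Next we move the derivative in $(je)$ and use the second one, integrate by parts in $y_{110}$, and use $\la J^2\ra=\half y_{115}+2y_{114}$. The results are
\begin{align}
(je)&=y_{100}+\half y_{104}+y_{111}-\Pi_F+\Pi_G,\nonumber\\
2(kp)&=y_{110}+y_{104}+\half y_{100}+X_4-(je)+2(ee)-2(eo),\nonumber\\
(kk)&=\half y_{115}+2y_{114}-2(kb)-(bb)-(jj)-2(je)-(ee).\label{kk}
\end{align}
So far no equation of motion has been used, so these identities hold for $(\omega+v,a)$ as well as for $(\omega,w)$. The last ones are needed only after (\ref{sub}). They use $\chi_-=-4d$, that is, $\nabla_\mu\chi=\chi_{+\mu}+4\{d,w_\mu\}$ and $\chi_{-\mu}=n_\mu-4z_\mu$:
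\begin{align}
&(jn)=-y_{102}-4y_{105}-y_{107},\qquad(nz)=-y_{43}-8(y_{33}+y_{37})-2y_{39},\nonumber\\
&16(zz)=y_{47}-4y_{113}-(nn)+8(nz),\qquad\la(\nabla\chi)^2\ra=y_{47}+8y_{43}+32(y_{33}+y_{37}).\label{chi}
\end{align}

\medskip
The first contribution consists of the $\cO(p^6)$ terms of (\ref{hk}) that contain $\sigma$. Define
\[
Q_1=q^2,\quad Q_2=a_\mu qa_\mu,\quad Q_3=a_\mu a_\nu a_\mu a_\nu,\quad Q_4=\{F_{\mu\nu},a_\mu a_\nu\},\quad Q_5=a_\mu F_{\mu\nu}a_\nu,
\]
and $(\nabla a)^2=\nabla_\mu a_\nu\nabla_\mu a_\nu$. The Dirac traces give
\begin{align*}
\cB_2:\ &\half(\nabla\sigma)^2-\half\{a_\mu,\sigma\}^2+2\sigma^3,\\
\cB_3:\ &-\tfrac43\sigma^3+2q\sigma^2+2\{a_\mu,\sigma\}^2-\tfrac13(\nabla\sigma)^2-\tfrac13[a_\mu,\sigma]^2+\tfrac13\sigma(F^2+G^2)\\
&-(e_\nu+\tfrac13P_\nu)\{a_\nu,\sigma\}-(\{a_\mu,G_{\mu\nu}\}+\tfrac13P'_\nu)\nabla_\nu\sigma,\\
\cB_4:\ &-\tfrac83q\sigma^2-\tfrac43\sigma a_\mu\sigma a_\mu+\tfrac23\sigma\big[\nabla^2q-(\nabla a)^2+6Q_1+4Q_2-2Q_3-2Q_4+2Q_5\big],\\
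\cB_5:\ &-\tfrac43\sigma(Q_1+Q_2-Q_3).
\end{align*}
They are simplified with
\begin{gather*}
\nabla^2q=2(\nabla a)^2+\{a_\nu,(j+z-e+o)_\nu\},\qquad\nabla_\nu\{a_\mu,G_{\mu\nu}\}=-G^2-\{a_\nu,j_\nu\},\\
-\nabla_\nu P'_\nu=2d^2+4(\nabla a)^2-2G^2+\{a_\nu,(3z-2e+2o)_\nu\},\\
\{a_\nu,e_\nu\}=2Q_5-Q_4,\quad\{a_\nu,m_\nu\}=2Q_1+2Q_2,\quad\{a_\nu,o_\nu\}=2Q_1+2Q_2-4Q_3 .
\end{gather*}
Under (\ref{sub}), $F^2\to F^2-2\eta Q_4+2\eta^2(Q_3-Q_2)$, $Q_4\to g^2[Q_4-2\eta(Q_3-Q_2)]$ and $Q_5\to g^2[Q_5-\eta(Q_1-Q_3)]$, where the $Q_n$ on the right are built from $w$. Hence
\begin{align}
\cL_\sigma=\Big\la&Z\big[(\nabla\sigma)^2+4\sigma^3\big]+t_5q\sigma^2+t_6\sigma w_\mu\sigma w_\mu+\tfrac13\G_1\sigma(F^2-2g^2d^2)\nonumber\\
&+f\sigma\big[\{w_\nu,j_\nu+z_\nu\}+\nabla^2q+2Q_5\big]+\sigma\sum_{n=1}^4t_nQ_n\Big\ra .\label{Ls}
\end{align}
This is the sector treated in Ref.~\cite{SX}. At $\chi=0$ the two choices of fields coincide, and (\ref{Ls}) reproduces the couplings given there with one correction: $\lambda^S_{12}$ is proportional to $g_A^2$, not $g_A$, and equals $\lambda^S_{17}$. Now insert (\ref{sig}). The operators $\la q\nabla^2q\ra$ and $\la\chi\nabla^2q\ra$ acquire the coefficients $\mu_1$ and $\mu_2$. They equal $\half(y_1+y_{90})$ and $\half(y_{17}+y_{102})$, plus the products of $j+z-e+o$ with $m$ and $n$ respectively. This gives the last line of (\ref{T}) and the terms of the $\tau_i$ that show $\sigma_n$ or $\mu_n$ explicitly. The term $-\frac23g^2\G_1\la\sigma d^2\ra$ is left over and will cancel below.

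\medskip
The second contribution is the loop without $\sigma$. From $\la\Phi^3\ra=-y_{114}$ and $\la\Phi_\rho\Phi_\rho\ra=-\half y_{115}$ we get
\[
\la\cB_3\ra=\tfrac1{15}\la J^2\ra+\tfrac1{90}y_{114}.
\]
In $\cB_4$, $E^4$ gives $4\Psi^2\Phi^2+2\Psi\Phi\Psi\Phi$, and $EE_\mu E_\mu$ gives $\Phi\Psi_\rho\Psi_\rho+\Phi_\rho(\Psi^2)_\rho$. With $\Xi=y_{75}-y_{76}+y_{94}-y_{95}$, the required traces are
\begin{align*}
&\la\Psi^2\Phi^2\ra=2(y_{71}+y_{90})-4\Xi,\qquad\la\Psi\Phi\Psi\Phi\ra=2(y_{73}-y_{92})-4(y_{78}-y_{97}),\\
&\la\Psi^2\Omega^2\ra=-4(y_{71}+y_{90}),\qquad\la(\Psi\Omega_{\mu\nu})^2\ra=-4(y_{73}-y_{92}),\\
&\la\Phi_\rho(\Psi^2)_\rho\ra=8\Xi-4\big[(kr)+(rb)+(jo)+(eo)\big],\\
&\la\Psi_\mu\Psi_\nu\Omega_{\mu\nu}\ra=\Theta_+,\qquad\la\Phi\Psi_\rho\Psi_\rho\ra=\Theta_-,\qquad\la(\Psi_{\rho\rho})^2\ra=4(P'P')-4(PP),\\
&\Theta_\pm=\half y_{101}-X_4+4(y_{66}+y_{67}+y_{68})-2(y_{86}+X_3)\pm(y_{100}+4y_{94}+4y_{95}),\\
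&(P'P')=y_5+y_{97}+2(X_2+y_{28}+2y_{31}+y_{33}+y_{37}+y_{86}+y_{89}+y_{95}-y_{105}).
\end{align*}
For $\cB_5$ and $\cB_6$ we need
\begin{align*}
&\la\Psi^4\Phi\ra=16(y_{64}+y_{66}+y_{67}-y_{68}),\qquad\la\Psi^6\ra=-64\,\W(2,3,-6,-1,3),\\
&\la\Psi^2\Psi_\rho\Psi_\rho\ra=4(y_1-y_{86}+y_{90}-y_{94}+y_{95}-X_1+X_2+X_3)-16\,\W(1,2,3,-1,-1),\\
&\la\Psi\Psi_\rho\Psi\Psi_\rho\ra=4(y_5-y_3-2y_{89}-y_{92}+y_{97})+32\,\W(0,1,2,-1,0).
\end{align*}
Inserting (\ref{X})--(\ref{kk}), we find
\begin{equation}
30\la\cB_4\ra=\sum_i\alpha_iy_i-(zz),\qquad30\la\cB_5\ra=\sum_i\beta_iy_i,
\end{equation}
with the numbers of Table~\ref{t1}. We then apply (\ref{sub}). An operator linear in $F$ becomes $g^{N_i}(y_i-\eta\bar y_i)$, and one quadratic in $F$ becomes $g^2(y_i-2\eta\bar y_i+\eta^2\bar{\bar y}_i)$. By (\ref{bar}), the terms of $\cB_4$ proportional to $g^2\eta$ give the column $\alpha'_i$. The other terms containing $\eta$, together with $y_{114}/90$ and $\cB_6$, give (\ref{ellp}). The terms $\la J^2\ra$ and $(zz)$ give the first line of (\ref{T}).

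\medskip
The third contribution comes from the part of (\ref{L4}) linear in $v$ and $\epsilon$, which we write as $\la v_\nu J^V_\nu+\epsilon_\nu J^A_\nu\ra$. The variations are
\begin{align*}
&\delta\la F^2\ra=-4\la vk+\epsilon e\ra,\quad\delta\la G^2\ra=-4\la vb+\epsilon j\ra,\quad\delta\la F_{\mu\nu}c_{\mu\nu}\ra=-2\la vr+\epsilon(e+o)\ra,\\
&\delta\la d^2\ra=-2\la vp+\epsilon z\ra,\quad\delta\la q^2\ra=2\la\epsilon m\ra,\quad\delta\la c^2\ra=-4\la\epsilon o\ra,\quad\delta\la\sigma q\ra=\la\epsilon\{\sigma,a\}\ra .
\end{align*}
After (\ref{sub}) and (\ref{sig}) they give
\begin{equation}
J^V=\tfrac23(V-g^2\G_1p),\qquad J^A=\tfrac23g(A-\G_1z).
\end{equation}
Eliminating $v$ and $\epsilon$ with the mass terms in (\ref{L2}) yields
\begin{equation}
\frac{1-g}{8\G_0}\Big[\frac1g(J^VJ^V)+(J^AJ^A)\Big].\label{ex}
\end{equation}

\medskip
The fourth contribution arises because the $\cO(p^4)$ Goldstone lagrangian contains $\frac13g^2\G_1\la d^2\ra$, whereas the standard form has $-\chi_-/4$ in place of $d$. Simply inserting the equation of motion would lose terms of $\cO(p^6)$. We therefore perform an axial rotation of the Goldstone field with parameter $\phi$. To first order, $\delta w_\mu=\nabla_\mu\phi$, $\delta\omega_\mu=[w_\mu,\phi]$ and $\delta\chi_\pm=-\{\phi,\chi_\mp\}$. Through second order, the $\cO(p^2)$ lagrangian changes by
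\[
4g\G_0\la\phi(d+\tfrac14\chi_-)\ra-2g\G_0\la(\nabla\phi)^2-[w_\mu,\phi]^2+\half\phi^2\chi\ra .
\]
The choice $\phi=-\half\zeta(d-\frac14\chi_-)$, with $\zeta=g\G_1/(6\G_0)$, brings the $\cO(p^4)$ lagrangian to the standard form. In what remains at $\cO(p^6)$ the equation of motion may be used~\cite{BCE}, so $\phi=-\zeta d$. The second-order term above and the first variation of (\ref{L4}) add up to
\begin{equation}
\zeta(J^Vp)-g\zeta(J^Az)+2g\G_0\zeta^2\big[(pp)-(zz)\big]+\tfrac23g^2\G_1\la\sigma d^2\ra-g\G_0\zeta^2y_{39}.\label{eom}
\end{equation}
The first three terms combine with (\ref{ex}) into the second line of (\ref{T}). The fourth cancels the term left over from (\ref{Ls}), and the fifth is the last term of $\tau_{39}$.

\medskip
The fifth contribution has two anomalous vertices. At $\cO(p^4)$ the imaginary part of the determinant is the Wess--Zumino--Witten action of the total fields. A local counterterm removes the auxiliary fields from its anomaly~\cite{anom}. In the notation of differential forms, let
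\[
{\cal C}(A_1,A_0)=3\int_0^1dt\,\la(A_1-A_0)F_t^2\ra,
\]
where $F_t$ is the curvature of $A_t=A_0+t(A_1-A_0)$. Put $R,L=\omega+v\pm a$ and $R_0,L_0=\omega\pm w$. Up to an overall sign, and to a term containing only external fields, the action with its counterterm is
\[
\frac{2\kappa}3\int_{5}\big[{\cal C}(R_0,R)+{\cal C}(R,L)+{\cal C}(L,L_0)\big].
\]
The middle term is the Wess--Zumino--Witten action plus the Chern--Simons forms of $R$ and $L$. The outer terms do not involve the Goldstone field, and they replace these forms by those of the external fields. The counterterm is unique, because the only chirally invariant, parity-even polynomial of this order that could be added, $\la(R-R_0)^2F_{R_0}\ra-(R\to L)$, is odd under charge conjugation. The variation of each term is
\[
\delta{\cal C}=3\la\delta A_1F_1^2-\delta A_0F_0^2\ra+3\,{\rm d}\!\int_0^1dt\,\la\delta A_t\{A_1-A_0,F_t\}\ra,
\]
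and the five-dimensional parts cancel in the sum. At $v=\epsilon=0$ all four connections lie on the line $\omega+tw$, whose curvature is $F+tG+(t^2-1)w^2$. Along this line $\delta A$ is piecewise linear. It vanishes at $t=\pm1$ and equals $v\pm\epsilon$ at $t=\pm g$. The integral over $t$ gives the vertices
\begin{equation}
\pm(1+g)\big\la v(\{w,F\}-\vartheta w^3)+\tfrac13\epsilon\{w,G\}\big\ra
\end{equation}
in $\cL$. Their interference with $J^V$ and $J^A$ has odd intrinsic parity. Their squares enter as in (\ref{ex}), and contracting the two Levi-Civita tensors gives
\begin{align}
&\xi_V\big[y_{71}+y_{73}-2y_{75}-y_{78}-2\vartheta(y_{64}+2y_{66}-y_{68})+\vartheta^2\W(0,-1,2,1,-2)\big]\nonumber\\
&+\xi_A\big[y_{90}+y_{92}-2y_{94}-y_{97}\big].
\end{align}
Another prescription for the anomaly would change only $\xi_V$, $\xi_A$ and $\vartheta$.

Finally, expanding $\sum T_{XY}(XY)$ with (\ref{X})--(\ref{chi}) gives the terms of the $\tau_i$ that contain the $T$'s. This completes the derivation of Eq.~(\ref{main}).

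\medskip
Two exactly solvable cases give independent checks. The first tests the loop. Take $\Lambda_\chi\to\infty$ and constant fields $\omega_\mu+v_\mu=\alpha\theta_\mu$, $a_\mu=\beta\theta_\mu$, where the flavour matrices obey $\{\theta_\mu,\theta_\nu\}=2\delta_{\mu\nu}$. At momentum $Q$ the Dirac operator splits into $4\times4$ blocks with determinant
\[
\big[Q^2+1-(1+t)(\alpha^2-\beta^2)\big]^2-4t(\alpha^2-\beta^2)^2+4Q^2(\alpha^2-t\beta^2).
\]
Here $t=1$ for three quarters of the blocks and $t=9$ for the rest. The sixth-order term of the momentum integral of the logarithm gives, per flavour,
\[
\cL=\tfrac1{15}\big(608\alpha^6+2688\alpha^4\beta^2+864\alpha^2\beta^4-64\beta^6\big).
\]
Our $\cB_3,\dots,\cB_6$ in the reduced basis, with $(\G_1,\G_2,\G_3,\G_4)=(1,1,2,6)$, reproduce all four numbers.

The second tests the exchanges and the redefinition (\ref{eom}), for arbitrary $g$ and $x$. For equal quark masses, with $\chi=2m_0^2$, the quadratic part of (\ref{L}) gives the exact pion pole (compare Ref.~\cite{BP}):
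\[
m_\pi^2=m_0^2H\Big[1-g+\frac{g\G_0}{I}\Big],\qquad I=H^2\int_0^1dy\,\G\big(0,\,x[H^2-y(1-y)m_\pi^2]\big),
\]
where $H=1+gm_0^2/4-3Zg^2m_0^4/(16\G_0)+\dots$ solves the gap equation. Its expansion is $m_\pi^2=m_0^2(1+\delta_1m_0^2+\delta_2m_0^4+\dots)$, with $\delta_1=g(Z-g\Delta)/(2\G_0)$ and
\begin{align*}
-2g\G_0\delta_2-g^3\Delta\delta_1={}&\frac{3g^3Z(\G_0-2g\Delta)}{8\G_0}-\frac{g^2(t_5+t_6)}{16}-\frac{gf}2+\frac{g^2\G_2}{30}\\
&-\frac{g^2(\G_1+3g\Delta)}{18\G_0}\big[(1-g)(\G_1+3g\Delta)+2g\G_1\big].
\end{align*}
The chiral lagrangian gives $8\tau_{17}-4\tau_{19}-4\tau_{23}+48\tau_{25}+2\tau_{39}$ for the left-hand side, and the two expressions agree. In addition, our identities reproduce Eq.~(2.15) of Ref.~\cite{BCE}. We have not made a term-by-term comparison with Ref.~\cite{Belkov}.

The constants obtained here are predictions of a model, at leading order in $1/N_C$ and with a proper-time cut-off. They refer to the theory with a Goldstone nonet. To pass to the octet theory one must give the $\eta'$ a mass and integrate it out~\cite{KL}. This adds terms with several traces, some of which mix with the single-trace ones for $N_F=3$. Those terms depend on the breaking of $U(1)_A$, which the interaction (\ref{enjl}) does not contain. The $\cO(p^6)$ constants of odd intrinsic parity are also not treated here. Within these limits, Eq.~(\ref{main}) fixes the $\cO(p^6)$ local term of every mesonic amplitude of even intrinsic parity in terms of $M_Q$, $\Lambda_\chi$ and $g_A$.

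\end{document}
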